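\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Ci}{\mathbb C_\infty}
\newcommand{\Kb}{\overline K}
\newcommand{\TT}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\fs}{\mathfrak s}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\tpi}{\widetilde\pi}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trdeg}{trdeg}

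\title[Periods and Goss $L$-values]{Periods of Anderson $t$-motives and special values of Goss $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a nonzero number is a period of an Anderson $t$-motive if and only if it is the leading coefficient of the Goss $L$-value of a one-parameter deformation of a $t$-motive. For every characteristic $p$ multiple zeta value (MZV) we give an explicit Euler product from whose first derivative at a trivial zero the MZV can be read off. Deformations cannot be avoided: for $q>2$ we exhibit infinitely many MZV's of each depth $r\geq 2$ which are algebraically independent over the field generated by all special values of the Goss $L$-functions of all $t$-motives.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background} ${}$\par

The conjectures of Stark, Deligne and Beilinson predict that special values of $L$-functions are periods. The converse is much less understood. The $L$-function of a mixed motive essentially depends only on its semisimplification, and one does not expect it to detect a number such as $\zeta(3,5)$. Goncharov \cite{Gon08} and Brown \cite{Bro19} have asked for a wider notion of $L$-value which would account for periods of general mixed motives. In this paper we study this converse problem over function fields.

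Let $A=\Fq[\theta]$ and let $A_+$ be its set of monic elements. Here the passage from $L$-values to periods is well developed. It starts with the formulas of Carlitz \cite{Car35} and Anderson--Thakur \cite{AT90} for $\zeta_A(n)=\sum_{a\in A_+}a^{-n}$, and continues with Taelman's class formula \cite{Tae12} and its extensions \cite{Fan15,ANDTR22,CGL26}.

The basic test case for the converse is given by Thakur's multiple zeta values
\[ \zeta_A(\fs)=\sum_{\substack{a_1,\dots,a_r\in A_+\\ \deg a_1>\dots>\deg a_r}}\frac1{a_1^{s_1}\cdots a_r^{s_r}},\qquad \fs=(s_1,\dots,s_r)\in\mathbb N^r. \]
They are periods of $t$-motives by Anderson and Thakur \cite{AT09}. Green and Ngo Dac \cite{GND} showed that they are, up to gamma factors, coordinates of Stark units. This does not relate them to an $L$-function, since the $L$-functions of the $t$-motives involved are products of shifted zeta functions.

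We show that every period is an $L$-value once the $t$-motive is allowed to move in a family, and that this is false if it is not allowed to move.

\subsection{Statement of the main result} ${}$\par

Let $p$ be the characteristic of $\Fq$. Let $K=\Fq(\theta)$, $K_\infty=\Fq((1/\theta))$, and let $\Ci$ be the completion of an algebraic closure of $K_\infty$. We write $\Kb\subset\Ci$ for the algebraic closure of $K$ and $\TT\subset\Ci[[t]]$ for the Tate algebra. The twist $f^{(i)}$ of $f\in\TT$ is obtained by raising its coefficients to the power $q^i$.

\begin{definition}
By a {\it $t$-motive} we mean a matrix $\Phi\in\GL_N(\Kb[t,(t-\theta)^{-1}])$. It is {\it effective} if its entries lie in $\Kb[t]$. A {\it period} of $\Phi$ is a $\Kb$-linear combination of the entries of $\psi(\theta)$, where $\psi\in\TT^N$ satisfies $\psi^{(-1)}=\Phi\psi$.
\end{definition}

Thus the effective $\Phi$ are the matrices of effective dual $t$-motives. We do not assume uniformizability.

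Let $\vt=\theta^{1/p^e}$ for some $e\geq0$, put $K_e=\Fq(\vt)$, and let $x$ be a new variable. A square matrix $F$ is {\it admissible} if its entries lie in $\Kb[x][1/d,1/(x-\vt)]$ for some nonzero $d\in\Fq[x]$. We regard $d$ as part of the data and put
\begin{equation}\label{eq:L}
L(F,z)=\prod_{P\nmid d}\det\Big(1-z^{\deg P}F(\xi)F(\xi^q)\cdots F(\xi^{q^{\deg P-1}})\Big)^{-1}.
\end{equation}
Here $P$ runs through the monic irreducible polynomials of $\Fq[x]$, and $\xi\in\Kb$ is any root of $P$.

A $t$-motive $\Phi$ defined over $K_e$ gives an admissible matrix $\Phi(x)$ by the simultaneous substitution $\vt\mapsto x$, $t\mapsto\theta$. The series $L(\Phi(x),z)$ is the Goss $L$-series of $v\mapsto\Phi v^{(1)}$ with the Euler factors at $d$ removed (see \cite{TW96,BP09}). The Goss $L$-value at an integer $n$ is obtained by multiplying $\Phi$ by $(t-\theta)^{-n}$ and setting $z=1$. For example $L((\theta-x)^{-n},1)=\zeta_A(n)$. A $t$-motive over any finite extension of $K$ is covered by restricting scalars to some $K_e$.

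\begin{definition}
A {\it deformation} of a $t$-motive $\Phi$ over $K_e$ is an admissible matrix $F_\eps$ which depends polynomially on parameters $\eps=(\eps_1,\dots,\eps_m)$ and satisfies $F_0=\Phi(x)$.
\end{definition}

The Euler product $L(F_\eps,z)$ is an entire function of $(\eps,z)$ (Proposition \ref{prop:trace}). Our main result is the following.

\begin{theorem}\label{thm:main}
For $\varpi\in\Ci^\times$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\varpi$ is a period of a $t$-motive.
\item[(b)] There are a one-parameter deformation $F_\eps$ of a $t$-motive and an integer $n\geq0$ such that
\[ L(F_\eps,1)=\varpi\,\eps^n+O(\eps^{n+1}). \]
\item[(c)] $\varpi$ is a Taylor coefficient of $L(F_\eps,z)$ at $(\eps,z)=(0,1)$ for some deformation $F_\eps$ of a $t$-motive.
\end{enumerate}
\end{theorem}

In particular, every nonzero coordinate of the Stark units in the main theorem of \cite{GND} is the leading coefficient of an $L$-function (Corollary \ref{cor:Stark}).

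The proof has three ingredients.
\begin{enumerate}
\item A period is the value at an algebraic point of a Laurent series solution of $u(x)=F(x)u(x^q)$. Through Anderson's trace formula, such a solution is an eigenvector attached to a trivial zero of an $L$-function.
\item We perturb the matrix by a term with a simple pole at $x=\vt$. The trivial zero then moves, and the residue theorem identifies its velocity with the period.
\item In the other direction, we write $L(F_\eps,z)$ as a finite determinant whose entries come from solutions of inhomogeneous equations of the same type.
\end{enumerate}

\subsection{Applications to multiple zeta values} ${}$\par

Let $\fs=(s_1,\dots,s_r)\in\mathbb N^r$. Put $w_j=s_1+\dots+s_j$ for $0\le j\le r$, and $w=w_r$. Let $\tpi$ be the Carlitz period. Let $H_n\in A[t]$ be the Anderson--Thakur polynomials and $\Gamma_n\in A$ the Carlitz gamma values (see \S\ref{sec:series}), and put $\Gamma_\fs=\Gamma_{s_1}\cdots\Gamma_{s_r}$. We index matrices by $0,\dots,r$ and write $E_{i,j}$ for the matrix units. We use the following form of the Anderson--Thakur $t$-motive:
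\[ \Phi_\fs=\diag\big((t-\theta)^{w-w_j}\big)_{0\le j\le r}\cdot\Big(I+\sum_{j=1}^rH_{s_j}E_{j,j-1}\Big). \]
We define
\begin{gather*}
F_{\lambda,\eps}=(-x)^{-w}\Big(I+\frac{\eps\,E_{0,r}}{x^w(\theta-x)}\Big)\diag(1,\lambda,\dots,\lambda)\,\Phi_\fs(x),\\
Z_j(z)=\sum_{\substack{a\in A_+\\ a(0)\neq0}}\frac{a^{w-w_j}}{a(0)^w}\,z^{\deg a},\qquad
\zeta_A(\fs;\lambda)=\sum_{\deg a_1>\dots>\deg a_r}\frac{\lambda^{\deg a_1}}{a_1^{s_1}\cdots a_r^{s_r}}.
\end{gather*}
The $Z_j$ are Dirichlet--Goss $L$-series at non-positive integers, so they are nonzero polynomials in $A[z]$.

\begin{theorem}\label{thm:MZV}
Take $d=x$. Then $L(F_{\lambda,0},z)=Z_0(z)Z_1(\lambda z)\cdots Z_r(\lambda z)$ vanishes at $z=1$. There is a constant $c_w\in\Kb^\times$, depending only on $w$, such that for all $\lambda\in\Ci$
\[ \frac{\partial}{\partial\eps}L(F_{\lambda,\eps},1)\Big|_{\eps=0}=c_w\,\lambda\, Z_1(\lambda)\cdots Z_r(\lambda)\,\frac{\Gamma_\fs\,\zeta_A(\fs;\lambda)}{\tpi^w}. \]
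\end{theorem}

One recovers $\zeta_A(\fs)$ by dividing by the polynomials $Z_j(\lambda)$ and setting $\lambda=1$.

Our last result shows that there is in general no formula of this kind without a deformation. Let $\mathcal L\subset\Ci$ be the field generated over $\Kb$ by all Taylor coefficients, at all points $z_0\in\Kb$, of all the functions $L(F,z)$ with $F$ admissible and $\det F\neq0$. It contains the Goss $L$-values at all integers of all $t$-motives over all finite extensions of $K$.

\begin{theorem}\label{thm:indep}
Suppose that no $s_i$ is divisible by $q-1$, and that no ratio $s_i/s_j$ with $i\neq j$ is an integral power of $p$. Then the $r(r-1)/2$ values
\[ \zeta_A(s_i,s_{i+1},\dots,s_j),\qquad 1\le i<j\le r, \]
are algebraically independent over $\mathcal L$.
\end{theorem}

For $q>2$ there are arbitrarily long such tuples. Hence the MZV's of any fixed depth $\geq2$ generate a field of infinite transcendence degree over $\mathcal L$. Mishiba \cite{Mis17} proved this with $\mathcal L$ replaced by the field generated by the Carlitz zeta values, and our proof uses his theorem.

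\section{$t$-motives and $L$-functions}

\subsection{Notation} ${}$\par

\begin{itemize}
\item $|\cdot|$: the absolute value of $\Ci$.
\item $\vp$: the $\Ci$-linear operator $u(x)\mapsto u(x^q)$.
\item $\deg$: the degree in $x$ of an element of $\Ci((1/x))$. For a matrix it is the maximum of the degrees of the entries.
\item $\Omega=(-\theta)^{-q/(q-1)}\prod_{i\geq1}(1-t/\theta^{q^i})\in\TT^\times$. It satisfies $\Omega^{(-1)}=(t-\theta)\Omega$ and $\Omega(\theta)=1/\tpi$.
\item $\mathcal P$, $\mathcal P^{\rm eff}$: the sets of periods of all $t$-motives and of all effective $t$-motives.
\end{itemize}

\subsection{Review of periods} ${}$\par

Let $\Phi$ be effective and let $\psi\in\TT^N$ satisfy $\psi^{(-1)}=\Phi\psi$. By \cite[Proposition 3.1.3]{ABP04} the entries of $\psi$ are entire, and their coefficients lie in $\Kb$ and generate a finite extension of $K_\infty$. For general $\Phi$ this applies to $(t-\theta)^n\Phi$ and $\Omega^n\psi$ with $n$ large, so $\psi(\theta)$ is defined. Direct sums and tensor products show that $\mathcal P^{\rm eff}$ and $\mathcal P$ are $\Kb$-algebras. We have $1/\tpi\in\mathcal P^{\rm eff}$ and $\mathcal P=\mathcal P^{\rm eff}[\tpi]$.

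The elements of $\TT$ with coefficients in $\Fq((1/\vt))$ form the ring $\Fq[t]((1/\vt))$. The substitution $\vt\mapsto x$, $t\mapsto\theta$ identifies this ring with $A((1/x))$, and twisting with $\vp$. This way of turning periods into values of Mahler functions is due to Denis \cite{Den06}. Let $\chi=\sum c_i(t)\vt^{-i}$ correspond to $u=\sum c_i(\theta)x^{-i}$. If $u$ converges at $x=\vt^q$, then
\begin{equation}\label{eq:dict}
\chi^{(1)}(\theta)=u(\vt^q),
\end{equation}
because $|c_i(\theta)|$ is the supremum of $|c_i(t)|$ on $|t|\le|\theta|$. If $\chi$ is entire, then $\deg_tc_i=o(i)$, so $u$ converges for $|x|>1$.

\begin{lemma}\label{lem:descent}
Let $\varpi\in\mathcal P^{\rm eff}$. There are an effective $t$-motive $\Phi$ over some $K_e$ with $F=\Phi(x)\in\Mat_N(A[x])$, a column $u\in A((1/x))^N$ convergent for $|x|>1$, and a row $\ell$ over $\Kb$ such that
\[ u=F\vp(u),\qquad \varpi=\ell\, u(\vt^q). \]
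\end{lemma}

\begin{proof}
Write $\varpi=\ell_0\chi^{(1)}(\theta)$, where $\chi=\Phi_0\chi^{(1)}$ and $\Phi_0$ is effective of size $N_0$. Choose a finite extension $E\subset\Kb$ of $K$ such that $\Phi_0$ is defined over $E$ and $\chi$ has coefficients in $EK_\infty$. If $p^e$ is the inseparable degree of $E/K$, then $E$ is a separable extension of $K_e$. Let $(b_i)$ be a basis of $E/K_e$.

Let $\Phi$ be the matrix of $v\mapsto\Phi_0v^{(1)}$ on the free $K_e[t]$-module $E[t]^{N_0}$ in the resulting basis. Let $\iota$ run through the $K_e$-embeddings of $E$ in $\Kb$. The matrix $C=(\iota(b_i))\otimes I_{N_0}$ is invertible and $C\Phi=\big(\bigoplus_\iota\iota(\Phi_0)\big)C^{(1)}$. Hence $\Phi$ is an effective $t$-motive.

The field $EK_\infty$ is a direct factor of $E\otimes_{K_e}\Fq((1/\vt))$. Extend $\chi$ by zero on the other factors and write the result as $\sum b_i\otimes\chi_i$. The column $\chi'=(\chi_i)_i$ is entire, has coefficients in $\Fq((1/\vt))$, and satisfies $\chi'=\Phi\chi'^{(1)}$. Moreover $\chi^{(1)}=\sum b_i^q\chi_i^{(1)}$. Let $u$ correspond to $\chi'$. Then \eqref{eq:dict} gives $\varpi=\ell u(\vt^q)$ for a suitable $\ell$.

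Finally, let $d\in\Fq[x]$ be a denominator of $\Phi(x)$. We replace $(\Phi,u,\ell)$ by $(d(\vt)^{q-1}\Phi,\ u/d,\ d(\vt^q)\ell)$.
\end{proof}

\subsection{Review of Anderson's trace formula} ${}$\par\label{sec:trace}

We first explain how to {\it clear denominators}. If $P\nmid d$, the product of the values of $d^{q-1}$ at the roots of $P$ is $1$. For $a$ large the matrix $d^{a(q-1)}F$ vanishes at the roots of $d$. So its Euler product over all primes equals \eqref{eq:L}. We may therefore assume that $d=1$. The entries of $F$ are then analytic on a disc $|x|\le\rho$ with $1<\rho<|\vt|$.

Let $F=\sum_{m\geq0}F_mx^m$ be any $N\times N$ matrix analytic on such a disc, and put $F_m=0$ for $m<0$. Let $\mathcal C(\sum a_ix^{i-1})=\sum a_{qi}x^{i-1}$ be the Cartier operator. The operator $\kappa_F(\omega)=\mathcal C(\omega F)$ on rows $\omega=\sum_{i\geq1}\omega_ix^{i-1}$ is right multiplication by the block matrix
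\[ M(F)=(F_{qj-i})_{i,j\geq1}. \]
Let $W_n$ be the space of polynomial rows of degree $<n$. The next result is due to Anderson \cite{And00} and Taguchi--Wan \cite{TW96}, following Dwork. We include the proof in the form we need.

\begin{proposition}\label{prop:trace}
We have $L(F,z)=\det(1-zM(F))$. If $F$ is a polynomial of degree $\le(q-1)n$, this equals $\det(1-z\kappa_F\mid W_n)$.

If $F_\eps$ depends polynomially on $\eps$, then $L(F_\eps,z)$ is entire in $(\eps,z)$. It is the limit, uniformly on bounded sets, of the $L$-series of the truncations of $F_\eps$ as a power series in $x$.
\end{proposition}

\begin{proof}
Let $F$ be a polynomial of degree $\le(q-1)n$. Then $\kappa_F(W_{n'+1})\subset W_{n'}$ for $n'\geq n$, so the two determinants agree. The coefficients of both sides of the formula are polynomials in the coefficients of $F$, so we may assume that these lie in $\overline{\mathbb F}_q$.

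Lift $F$ to a polynomial matrix $\hat F$ of the same degree over the Witt vectors. Put $M=M(\hat F)$ and $G_k=\hat F\vp(\hat F)\cdots\vp^{k-1}(\hat F)$. The $(i,j)$ block of $M^k$ is the coefficient of $x^{q^kj-i}$ in $G_k$. Summing over Teichm\"uller points gives
\[ \sum_{\xi^{q^k}=\xi}\Tr G_k(\xi)=(q^k-1)\Tr M^k+q^k\Tr\hat F(0)^k. \]
Thus the lifted Euler product equals $\det(1-zM)\det(1-qzM)^{-1}\det(1-qz\hat F(0))^{-1}$. Reduction modulo $p$ proves the formula for polynomials.

In general, let $\|\cdot\|$ be the Gauss norm of radius $\rho$. In each term of a principal $k\times k$ minor of $M(F)$, the indices $qj-i$ add up to at least $(q-1)k^2/2N$. So the coefficient of $z^k$ in $\det(1-zM(F))$ is continuous in $F$ and is bounded by $\|F\|^k\rho^{-(q-1)k^2/2N}$. The coefficients of the Euler product are also continuous in $F$. The remaining assertions follow.
\end{proof}

\section{The main result}

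\subsection{Variation of a trivial zero} ${}$\par

Let $\omega$ be a row analytic on $|x|\le\rho$, and let $u\in\Ci((1/x))^N$ converge for $|x|>1$. We denote by $\langle\omega,u\rangle$ the coefficient of $x^{-1}$ in the Laurent expansion of $\omega u$ on the annulus $1<|x|\le\rho$. It is continuous in $\omega$, and
\begin{equation}\label{eq:adj}
\langle\mathcal C(\omega),u\rangle=\langle\omega,\vp(u)\rangle.
\end{equation}
Suppose that $\omega$ is rational with $\vt$ as its only finite pole, and that $\deg(\omega u)\le-2$ at infinity. Then the residue theorem gives
\begin{equation}\label{eq:res}
\langle\omega,u\rangle=-\Res_{x=\vt}(\omega u).
\end{equation}

\begin{lemma}\label{lem:var}
Let $F\in\Mat_N(\Ci[x])$ and let $B$ be analytic on $|x|\le\rho$. Suppose that $z=1$ is a simple zero of $L(F,z)$. Let $\omega$ be a polynomial row and $\psi$ a column convergent for $|x|>1$ such that $\kappa_F(\omega)=\omega$, $\psi=F\vp(\psi)$ and $\langle\omega,\psi\rangle=1$. Then
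\[ \partial_\eps L(F+\eps B,1)\big|_{\eps=0}=\partial_zL(F,1)\cdot\langle\omega B,\vp(\psi)\rangle. \]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:trace} and truncation, we may assume that $B$ is a polynomial and work on $W_n$ with $n$ large. By \eqref{eq:adj} the linear form $\langle\cdot,\psi\rangle$ is invariant under $\kappa_F$. Hence the simple eigenvalue $1$ of $\kappa_F$ deforms to an eigenvalue
\[ \mu(\eps)=1+\eps\langle\kappa_B(\omega),\psi\rangle+O(\eps^2)=1+\eps\langle\omega B,\vp(\psi)\rangle+O(\eps^2) \]
of $\kappa_F+\eps\kappa_B$. Write $L(F+\eps B,z)=(1-z\mu(\eps))Q(\eps,z)$. At $(0,1)$ the two partial derivatives are $-\mu'(0)Q(0,1)$ and $-Q(0,1)$.
\end{proof}

We will apply this to the trivial zero of $f_w=(1-\theta/x)^w$, where $w\geq0$. In the rest of this subsection $d=x$.

\begin{lemma}\label{lem:scalar}
The polynomial $Y_w(z)=L(f_w,z)$ has a simple zero at $z=1$. There is $\omega_w\in x^{-1}+x^{-2}K[1/x]$ such that $\mathcal C(\omega_wf_w)=\omega_w$ and $\omega_w(\theta)\neq0$. If $w\le q-2$, in particular if $w=0$, then $Y_w=1-z$ and $\omega_w=1/x$.
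\end{lemma}

\begin{proof}
Choose $a$ with $(q-1)a>w$ and let $\kappa$ be the operator attached to $x^{a(q-1)}f_w$. In the basis $e_c=\theta^cx^{a-1-c}$ ($0\le c<a$) of $W_a$ we have
\[ \kappa(e_i)=\sum_c(-1)^{qc-i}\binom{w}{qc-i}\theta^{(q-1)c}e_c. \]
So the span of the $e_c$ with $c\geq1$ is stable, and $\kappa$ acts on it by a matrix $M'$ with entries in $\theta A$. Also $\kappa(e_0)-e_0$ lies in this span and has coordinates in $\theta A$. Thus $Y_w=(1-z)\det(1-zM')$, and $\det(1-M')\equiv1\pmod\theta$.

The fixed vector $e_0+\sum_{c\geq1}v_ce_c$ has coordinates $v_c\in K$ of positive $\theta$-adic valuation. Let $\omega_w$ be $x^{-a}$ times this vector. Then $\omega_w(\theta)=\theta^{-1}(1+\sum v_c)\neq0$. If $w\le q-2$, then $M'$ is strictly triangular and $\kappa(e_0)=e_0$.
\end{proof}

\begin{proposition}\label{prop:var}
Let $F=\begin{pmatrix}f_w&0\\ *&F'\end{pmatrix}$ have entries in $\Ci[x,1/x]$, with $L(F',1)\neq0$. Let $\psi=F\vp(\psi)$ be a column convergent for $|x|>1$ whose first entry is $1+O(1/x)$. Let $\beta$ be a row over $\Ci[x,1/x,1/(x-\vt)]$ with $\deg(\beta\vp(\psi))<0$. Define $F_\eps$ by adding $\eps\beta$ to the first row of $F$. Then
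\[ \partial_\eps L(F_\eps,1)\big|_{\eps=0}=-Y_w'(1)\,L(F',1)\,\Res_{x=\vt}\big(\omega_w\,\beta\,\vp(\psi)\big). \]
\end{proposition}

\begin{proof}
The function $L(F,z)=Y_w(z)L(F',z)$ has a simple zero at $z=1$. For $a$ large, apply Lemma \ref{lem:var} to the family $x^{a(q-1)}F_\eps$, the row $(x^a\omega_w,0,\dots,0)$ and the column $x^{-a}\psi$. The powers of $x$ cancel in both pairings. The first pairing is therefore $1$, and the second is computed by \eqref{eq:res}.
\end{proof}

\subsection{Proof of the main theorem: (a) implies (b)} ${}$\par

\noindent{\bf Step 1.} We reduce to $\varpi\in\mathcal P^{\rm eff}$. Adding the direct summand $(t-\theta)^{1-q}$ to a deformation with $d=x$ multiplies $L(F_\eps,1)$ by $(1-\theta^{1-q})\zeta_A(q-1)$. This number lies in $K^\times\tpi^{q-1}$ by \cite{Car35}. Every period is the product of a power of $\tpi^{q-1}$ and an element of $\mathcal P^{\rm eff}$. So it suffices to treat $\varpi\in\mathcal P^{\rm eff}$, using a deformation with $d=x$. Let $\Phi$, $F$, $u$, $\ell$ be as in Lemma \ref{lem:descent}.

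\medskip
\noindent{\bf Step 2.} We deform $u$. Put $\tau=F\circ\vp$ and choose $n\geq0$ with $\deg F\le(q-1)n$. Then $\tau$ sends columns of degree $\le-n-k$ to columns of degree $\le-n-qk$. Let $y$ be the sum of the terms of $u$ of degree $\geq-n$, and put
\[ h=\tau y-y=(1-\tau)(u-y). \]
This is a column of Laurent polynomials of degree $\le-n-1$. So $\tau^kh$ has degree $\le-n-q^k$, and its coefficients are bounded by $C^{k+1}$ for a constant $C$. Therefore
\[ u_\lambda=y+\sum_{k\geq0}\lambda^k\tau^kh \]
converges for $|x|>1$ and is entire in $\lambda$. It satisfies
\[ u_\lambda=(1-\lambda)\tau y+\lambda\tau u_\lambda, \]
and for $\lambda=1$ the sum telescopes to give $u_1=u$.

\medskip
\noindent{\bf Step 3.} Choose $k\geq\max(0,q\deg y)$ and put
\[ G_{\lambda,\eta}=\begin{pmatrix}1&\eta\, b\,\ell\\(1-\lambda)\tau y&\lambda F\end{pmatrix},\qquad b=\frac{\vt^{k+1}}{x^k(\vt-x)}. \]
The column $\psi=\binom1{u_\lambda}$ satisfies $\psi=G_{\lambda,0}\vp(\psi)$, and $\deg(b\,\ell\,\vp(u_\lambda))<0$. Also $L(G_{\lambda,0},z)=(1-z)L(F,\lambda z)$. Proposition \ref{prop:var} with $w=0$ gives
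\begin{equation}\label{eq:firstorder}
L(G_{\lambda,\eta},1)=-\eta\,L(F,\lambda)\,\ell\, u_\lambda(\vt^q)+O(\eta^2)
\end{equation}
whenever $L(F,\lambda)\neq0$. By Proposition \ref{prop:trace}, $L(F,\lambda)$ is a nonzero element of $A[\lambda]$. So \eqref{eq:firstorder} is an identity of entire functions of $(\lambda,\eta)$.

Write $L(F,1+\eps)=c\,\eps^m+O(\eps^{m+1})$ with $c\in K^\times$. Let $F_\eps$ be $G_{\lambda,\eta}$ with $\lambda=1+\eps$ and $\eta=-\eps^{m+1}/c$. This is a deformation of the $t$-motive $1\oplus\Phi$, and \eqref{eq:firstorder} becomes
\[ L(F_\eps,1)=\varpi\,\eps^{2m+1}+O(\eps^{2m+2}). \]
This proves (b). \qed

\subsection{A determinant formula} ${}$\par\label{sec:det}

Let $F_\eps$ be admissible of size $N$ with $d=1$, and polynomial in $\eps$. Choose a common denominator $D=(x^{p^e}-\theta)^k\in A[x]$ and an integer $n\geq0$ with $\deg F_\eps\le(q-1)n$. Fix $R\in|\Ci^\times|$ with $|\vt|<R<|\vt|^q$. Let $\mathcal B_R$ be the Banach space of columns $\sum_{j\geq1}u_jx^{-j}$ which converge for $|x|\geq R$.

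Let $\mathcal V\subset\mathcal B_R$ be the finite set of products of a standard basis vector with one of the functions $x^{-i}$ ($1\le i\le n$) or $x^i/D$ ($0\le i<\deg D$). For $u\in\mathcal B_R$, let $Tu$ be the sum of the terms of degree $<-n$ in the expansion of $F_\eps\vp(u)$ at infinity. For $v\in\mathcal V$ we put
\[ u_v=\sum_{k\geq0}z^kT^kv. \]

\begin{proposition}\label{prop:det}
1) The series $u_v$ is an entire function of $(\eps,z)$ with values in $\mathcal B_R$. Its coefficients as a series in $1/x$ lie in $\Kb[\eps,z]$, and
\begin{equation}\label{eq:inhom}
u_v-zF_\eps\vp(u_v)-v\in\Kb[\eps,z][x,1/x]^N.
\end{equation}
If $F_\eps$ has entries in $A[\eps][x,1/D]$, then $\Kb$ can be replaced by $A$ in these statements.

2) $L(F_\eps,z)$ is a polynomial, with coefficients in $\Kb[\eps,z]$, in finitely many Taylor coefficients at $x=\vt$ of the entries of the $\vp(u_v)$.
\end{proposition}

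\begin{proof}
1) By the choice of $n$, the operator $T$ strictly lowers degrees. This gives the assertions on coefficients and \eqref{eq:inhom}. For $|\vt|<R'<R$, it maps $\mathcal B_R$ boundedly into $\mathcal B_{R'}$, uniformly for bounded $\eps$. Hence $T$ is completely continuous on $\mathcal B_R$. Since $T^ku$ has degree $<-k$, we also get $\|T^k\|\le C^k(R'/R)^{k(k+1)/2}$. So $u_v=(1-zT)^{-1}v$ is entire.

2) Let $M=M(F_\eps)$ act on columns. For $u\in\mathcal B_R$, the column $Mu$ is the part of negative degree of the Laurent expansion of $g=F_\eps\vp(u)$ on the annulus $R^{1/q}\le|x|<|\vt|$. Let $g_\vt$ be the polar part of $g$ at $\vt$. The function $g-g_\vt$ has the same expansion on the annulus and at infinity. The expansion of $g_\vt$ has only non-negative powers of $x$ on the annulus, and only negative powers at infinity. Therefore
\[ M=T+S,\qquad Su=g_{[-n,-1]}-g_\vt, \]
where $g_{[-n,-1]}$ is the sum of the terms of degrees $-n,\dots,-1$ of $g$ at infinity.

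The operator $S$ is continuous with image in the span $V$ of $\mathcal V$. The matrix of $T$ is strictly triangular, so $\det(1-zT)=1$. By Proposition \ref{prop:trace} and the multiplicativity of Fredholm determinants \cite{Ser62},
\[ L(F_\eps,z)=\det\big(1-zS(1-zT)^{-1}\mid V\big). \]
It remains to note that the coordinates of $Su_v$ are $\Kb[\eps,z]$-linear combinations of $1$ and of Taylor coefficients of $\vp(u_v)$ at $\vt$.
\end{proof}

In characteristic $p$ these Taylor coefficients reduce to values.

\begin{lemma}\label{lem:taylor}
Let $U$ be a column convergent for $|x|\geq R$ with $U=G\vp(U)$, where $G$ has entries in $\Kb[x,1/x,1/D]$. For $m\geq1$, the Taylor coefficients of $\vp(U)$ at $\vt$ of order $<q^m$ are $\Kb$-linear combinations of the entries of $U(\vt^{q^m})$.
\end{lemma}

\begin{proof}
We have $\vp(U)=\vp(G)\cdots\vp^{m-1}(G)\,U(x^{q^m})$. The matrices $\vp^i(G)$ with $i\geq1$ are regular at $\vt$, and $x^{q^m}-\vt^{q^m}=(x-\vt)^{q^m}$.
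\end{proof}

\subsection{Proof of the main theorem: (c) implies (a)} ${}$\par

Since (b) trivially implies (c), this will finish the proof. We clear denominators, which replaces $\Phi$ by another $t$-motive. We can write $F_\eps=\Phi(x)+\sum c_i(\eps)B_i$, where $B_i$ has entries in $A[x,1/D]$ and $c_i\in\Kb[\eps]$ vanishes at $0$. As $\mathcal P$ is a $\Kb$-algebra, we may take the $c_i$ as new parameters. So we may assume that $F_\eps$ has entries in $A[\eps][x,1/D]$.

Fix $v\in\mathcal V$ and an integer $a$. Let $U$ be the column formed by $1$ and the Taylor coefficients of $u_v$ at $(\eps,z)=(0,1)$ of total order $\le a$, listed by increasing order. Its entries lie in $A((1/x))$ and converge for $|x|\geq R$. By \eqref{eq:inhom} we have $U=G\vp(U)$, where $G$ is block lower triangular over $A[x,1/x,1/D]$ with diagonal blocks $1,\Phi(x),\dots,\Phi(x)$.

Hence $G=\widetilde\Phi(x)$ for a $t$-motive $\widetilde\Phi$ over $K_e$, and $U$ corresponds to a column $\chi$ over $\TT$ with $\chi=\widetilde\Phi\chi^{(1)}$. By \eqref{eq:dict} the entries of $U(\vt^q)$ are periods of $\widetilde\Phi$. So are those of $U(\vt^{q^m})$ for all $m\geq1$, because $G(\vt^{q^i})$ is invertible for $i\geq1$. By Proposition \ref{prop:det} and Lemma \ref{lem:taylor}, every Taylor coefficient of $L(F_\eps,z)$ at $(0,1)$ is a polynomial over $\Kb$ in such entries. It therefore lies in $\mathcal P$. \qed

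\medskip
We recall the shape of the Stark units in the main theorem of \cite{GND}. One is given an effective $\Phi$ and a rigid analytic trivialization $\Psi$ such that $\Upsilon=\Psi^{-1}$ has entries in $\TT$. The coordinates of the unit are $\Kb$-linear combinations of $1$ and of Taylor coefficients at $t=\theta$ of entries of $\Upsilon$.

\begin{corollary}\label{cor:Stark}
Every nonzero coordinate of such a Stark unit is the leading coefficient of $L(F_\eps,1)$ for a one-parameter deformation $F_\eps$ of a $t$-motive.
\end{corollary}

\begin{proof}
The columns of $\Upsilon^\top$ solve the equation of the $t$-motive $(\Phi^{-1})^\top$. Hyperderivatives in $t$ commute with twisting. So a column, together with its first hyperderivatives, solves the equation of a block triangular $t$-motive, namely a prolongation in the sense of \cite{Mau18}. Thus the coordinates lie in $\mathcal P$, and Theorem \ref{thm:main} applies.
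\end{proof}

\section{Application to the Anderson--Thakur $t$-motives}

In this section $\vt=\theta$.

\subsection{Anderson--Thakur series} ${}$\par\label{sec:series}

We keep the notation $H_n$ for the image of the Anderson--Thakur polynomial in $A[x]$. Put $\LL_i=\prod_{k=1}^i(\theta-x^{q^k})$. We only need the following facts from \cite[\S3.7]{AT90} (see also \cite{AT09}):
\begin{equation}\label{eq:AT}
\deg H_n<\frac{nq}{q-1},\qquad \frac{\vp^i(H_n)}{\LL_i^n}\Big|_{x=\theta}=\Gamma_n\sum_{a\in A_+,\ \deg a=i}\frac1{a^n},\qquad\Gamma_n\neq0.
\end{equation}
Put $\Lambda_0=\Lambda(\emptyset)=1$ and, for $1\le j\le r$,
\[ \Lambda_j=\Lambda(s_1,\dots,s_j)=\sum_{i_1>\dots>i_j\geq0}\lambda^{i_1+1}\prod_{k=1}^j\frac{\vp^{i_k}(H_{s_k})}{\LL_{i_k}^{s_k}}. \]
By \eqref{eq:AT}, the function $\vp^i(H_n)/\LL_i^n$ has degree at most $(nq-q^i)/(q-1)$. For $|x|>|\theta|^{1/q}$ it is bounded by a constant independent of $i$ times $|x|^{(nq-q^i)/(q-1)}$. So $\Lambda_j$ converges there and is entire in $\lambda$. Moreover
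\begin{equation}\label{eq:Lambda}
\deg\Lambda_r<2w,\qquad\Lambda_r(\theta)=\lambda\,\Gamma_\fs\,\zeta_A(\fs;\lambda).
\end{equation}
We have $\LL_i=(\theta-x^q)\vp(\LL_{i-1})$. Separating the terms with $i_j\geq1$ from those with $i_j=0$ gives
\begin{equation}\label{eq:rec}
\Lambda_j=\lambda\left(\frac{\vp(\Lambda_j)}{(\theta-x^q)^{w_j}}+H_{s_j}\frac{\vp(\Lambda_{j-1})}{(\theta-x^q)^{w_{j-1}}}\right).
\end{equation}

\begin{lemma}\label{lem:sol}
Suppose that $\Theta=g\,(\theta-x^q)^w\vp(\Theta)$. Then the column $\psi$ with entries $\psi_j=(\theta-x)^{w-w_j}\Theta\Lambda_j$ satisfies $\psi=g\diag(1,\lambda,\dots,\lambda)\Phi_\fs(x)\vp(\psi)$.
\end{lemma}

\begin{proof}
We have $g\,\vp(\psi_j)=\Theta\,(\theta-x^q)^{-w_j}\vp(\Lambda_j)$. The claim is then immediate in row $0$, and it is \eqref{eq:rec} in row $j\geq1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:MZV}} ${}$\par

The matrix $F_{\lambda,0}$ is lower triangular. The products of $-x$ and of $\theta-x$ over the roots of $P$ are $P(0)$ and $P(\theta)$. This gives the factorization of $L(F_{\lambda,0},z)$. The first diagonal entry is $f_w$, so $Z_0=Y_w$ vanishes at $z=1$.

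Put $\Omega_0=\prod_{i\geq1}(1-\theta/x^{q^i})$. We apply Lemma \ref{lem:sol} with $g=(-x)^{-w}$ and $\Theta=(-x)^{-w}\Omega_0^w$. This gives a column $\psi=F_{\lambda,0}\vp(\psi)$ with $\psi_0=f_w\Omega_0^w=1+O(1/x)$. By the functional equation, it converges for $|x|>1$.

The matrix $F_{\lambda,\eps}$ is obtained by adding $\eps\beta$ to the first row of $F_{\lambda,0}$, where $\beta$ is $x^{-w}(\theta-x)^{-1}$ times the last row. Hence
\[ \beta\vp(\psi)=\frac{\psi_r}{x^w(\theta-x)}=\frac{(-x)^{-w}\Omega_0^w\Lambda_r}{x^w(\theta-x)}, \]
which has negative degree by \eqref{eq:Lambda}. If $Z_1(\lambda)\cdots Z_r(\lambda)\neq0$, Proposition \ref{prop:var} gives
\[ \partial_\eps L(F_{\lambda,\eps},1)\big|_{\eps=0}=Y_w'(1)\,Z_1(\lambda)\cdots Z_r(\lambda)\,\omega_w(\theta)\,\theta^{-w}(-\theta)^{-w}\Omega_0(\theta)^w\Lambda_r(\theta). \]
By continuity this holds for all $\lambda$. Since $\Omega_0(\theta)=(-\theta)^{q/(q-1)}/\tpi$, the theorem follows from \eqref{eq:Lambda} with
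\[ c_w=Y_w'(1)\,\omega_w(\theta)\,\theta^{-w}(-\theta)^{w/(q-1)}. \]
This constant is nonzero by Lemma \ref{lem:scalar}. \qed

\begin{example}
Let $q\geq3$, $\fs=(1)$ and $\lambda=1$. Then $H_1=\Gamma_1=1$, $Z_0=1-z$ and $Z_1=1$. The logarithmic derivative of the Euler product gives $\partial_\eps L(F_{1,\eps},z)|_{\eps=0}=(1-z)\sum_{n\geq1}S_nz^n$, where
\[ S_n=\sum_{\xi\in\mathbb F_{q^n}^\times}\frac{(-1)^n}{\xi\,(\theta-\xi)\,\xi^{1+q+\dots+q^{n-1}}}\ \sum_{k=1}^{n}\ \prod_{i=k}^{n-1}(\theta-\xi^{q^i}). \]
In this case Theorem \ref{thm:MZV} says that
\[ \lim_{n\to\infty}S_n=-\theta^{-2}(-\theta)^{1/(q-1)}\,\frac{\zeta_A(1)}{\tpi}. \]
\end{example}

\section{MZV's and undeformed $L$-functions}

In this section we prove Theorem \ref{thm:indep}. The idea is that $L$-values come from a single extension of semisimple systems, whereas MZV's of depth $\geq2$ need iterated extensions.

\subsection{Review of Mahler systems} ${}$\par

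Let $\mathbf k$ be the perfect closure of $\Kb(x)$. Let $y$ satisfy $y^{1-q}=-x$, and put $\mathcal F=\bigcup_i\Kb((y^{1/p^i}))$. The substitution $y\mapsto y^q$ extends $\vp$ to an automorphism of the perfect fields $\mathbf k\subset\mathcal F$. Its fixed field is $\Kb$.

We use the Picard--Vessiot theory of systems $Y=G\vp(Y)$ with $G\in\GL_N(\mathbf k)$. See \cite[Chapter 1]{vdPS97}, and \cite{AM05} for a treatment in arbitrary characteristic. A system is {\it simple} if $G\circ\vp$ stabilizes no nonzero proper subspace of $\mathbf k^N$.

Each system has a Picard--Vessiot ring, generated over $\mathbf k$ by the entries of a fundamental matrix and of its inverse. The $\mathbf k$-automorphisms of this ring which commute with $\vp$ form the Galois group. It is a linear algebraic group over $\Kb$, reduced because $\mathbf k$ is perfect, and it acts faithfully on the $\Kb$-space of solutions. We identify it with its $\Kb$-points. We need the following standard facts.
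\begin{enumerate}
\item[(G1)] The Picard--Vessiot ring over $\mathbf k$ can be realized inside the Picard--Vessiot ring over $\mathcal F$. It then contains the entries of every solution in $\mathcal F^N$.
\item[(G2)] The Galois group of a direct sum maps onto the Galois group of each summand.
\item[(G3)] The Galois group of a simple system acts irreducibly.
\item[(G4)] If there is a fundamental matrix $\Psi$ over $\mathcal F$, the Galois group has dimension $\trdeg_{\mathbf k}\mathbf k(\Psi)$.
\end{enumerate}
We also need two transcendence results.

\begin{theorem}[Fernandes {\cite[Th\'eor\`eme 1.1]{Fer18}}]\label{thm:Fer}
Let $E/K$ be finite. Let $f$ be a column of power series in $E[[y]]$, convergent near $0$, such that $f(y^q)=G(y)f(y)$ with $G\in\GL_N(E(y))$. Let $\alpha\in\Kb$ with $0<|\alpha|<1$, and suppose that no $\alpha^{q^i}$ with $i\geq0$ is a pole of $G$ or $G^{-1}$. Then $\trdeg_EE(f(\alpha))=\trdeg_{E(y)}E(y,f)$.
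\end{theorem}

Multiplying by a power of $y$ extends this to Laurent series.

\begin{theorem}[Mishiba {\cite[Theorem 1.1]{Mis17}}]\label{thm:Mis}
Under the hypotheses of Theorem \ref{thm:indep}, the number $\tpi$ and the $\zeta_A(s_i,\dots,s_j)$ with $1\le i\le j\le r$ are algebraically independent over $\Kb$.
\end{theorem}

\subsection{The systems attached to $L$-values} ${}$\par

\begin{proposition}\label{prop:metab}
Let $\Sigma$ be a finite subset of $\mathcal L$. There are an integer $e$ and a system $\mathcal S$ over $\Kb(x)$ with a solution $U$ such that the following hold.

1) The entries of $U$ are series in $1/x$ over a finite extension of $K$, convergent near infinity. For all large $m$, the field generated over $\Kb$ by the entries of $U(\vt^{q^m})$ contains $\Sigma$.

2) Let $\cG_1$ be the Galois group of $\mathcal S$. Every solvable quotient of the identity component $\cG_1^\circ$ has commutative derived group.
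\end{proposition}

\begin{proof}
We may assume that $\Sigma$ consists of Taylor coefficients of order $<a$ of functions $L(F_i,z)$ at points $z_i\in\Kb$. We may also assume that $z_i\neq0$, since the coefficients at $0$ are algebraic. Replacing $F_i(x)$ by $F_i(x^p)$ permutes the Euler factors and increases $e$ by one. So we can use the same $\vt$ for all $i$. We then clear denominators.

Next we reduce to simple $F_i$. Suppose that $F_i\circ\vp$ stabilizes a nonzero proper subspace $W\subset\Kb(x)^N$. Choose $C\in\GL_N(\Kb[x])$ whose first columns form a basis of $W\cap\Kb[x]^N$. Then $C^{-1}F_i\vp(C)$ is block triangular. Its only finite pole is $\vt$, and it has the same Euler factors as $F_i$. So $L(F_i,z)$ is the product of the $L$-series of the diagonal blocks, and we may replace $F_i$ by these blocks.

We may thus assume that there is no such $W$. Then there is none over $\mathbf k$ either. Indeed, if $W=F_i\vp(W)$ is defined over $\Kb(x^{1/q^k})$ with $k\geq1$, then it is defined over $\Kb(x^{1/q^{k-1}})$.

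Apply \S\ref{sec:det} to $F_i$, without parameters. For each $v\in\mathcal V$, form the column made of $1$ and the first $a$ Taylor coefficients of $u_v$ at $z_i$. By \eqref{eq:inhom} it solves a system with matrix
\[ G_{i,v}=\begin{pmatrix}1&0\\ *&J_i\otimes F_i\end{pmatrix}, \]
where $J_i$ is the Jordan block of size $a$ with eigenvalue $z_i$. Let $\mathcal S$ be the direct sum of all the $G_{i,v}$, $J_i$ and $F_i$. Let $U$ consist of the above columns and of zeros in the other summands. Part 1) follows from Proposition \ref{prop:det} and Lemma \ref{lem:taylor}.

For Part 2), restrict $\cG_1$ to the solutions of the $J_i$ and the $F_i$. An element of the kernel fixes all solutions of $J_i\otimes F_i$. It also fixes the first entry of each solution of $G_{i,v}$, which is a constant. Hence the kernel is commutative.

The Galois group of $J_i$ is commutative, because it commutes with the cyclic endomorphism $J_i$ of the solution space. By (G2) and (G3) the Galois group of $\bigoplus F_i$ has a faithful semisimple representation. So its identity component is reductive and has perfect derived group. It follows that the image $Q$ of $\cG_1^\circ$ under restriction has perfect derived group, and therefore every solvable quotient of $Q$ is commutative. Since $\cG_1^\circ$ is an extension of $Q$ by a commutative group, Part 2) follows.
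\end{proof}

\subsection{Proof of Theorem \ref{thm:indep}} ${}$\par

It suffices to prove algebraic independence over $\Kb(\Sigma)$ for a finite set $\Sigma\subset\mathcal L$. Let $e$, $\mathcal S$, $U$, $\cG_1$ be as in Proposition \ref{prop:metab}.

\medskip
\noindent{\bf Step 1.} We compute the Galois group attached to $\fs$. We use the series of \S\ref{sec:series} with $\lambda=1$, in the variable $X=x^{p^e}$ instead of $x$. Put $\gamma=y^{-p^e}$, so that $\gamma^{q-1}=-X$. Then $\boldsymbol\Omega=\gamma^{-q}\Omega_0(X)\in\mathcal F$ satisfies $\boldsymbol\Omega=(\theta-X^q)\vp(\boldsymbol\Omega)$. Let $\Psi$ be the lower triangular matrix with entries
\[ \Psi_{j,i}=(\theta-X)^{w-w_j}\,\boldsymbol\Omega^{w-w_i}\,\Lambda(s_{i+1},\dots,s_j),\qquad0\le i\le j\le r. \]
Lemma \ref{lem:sol}, applied to the tuples $(s_{i+1},\dots,s_r)$, shows that $\Psi=\Phi_\fs(X)\vp(\Psi)$.

Choose $\alpha\in\Kb$ with $\alpha^{1-q}=-\vt$. At $y=\alpha$ we have $x=\vt$ and $X=\theta$. Moreover $\boldsymbol\Omega(\alpha)\in\Fq^\times/\tpi$, and by \eqref{eq:Lambda} the $(j,i)$ entry of $(I+\sum H_{s_k}E_{k,k-1})\vp(\Psi)$ takes the value
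\begin{equation}\label{eq:values}
\boldsymbol\Omega(\alpha)^{w-w_i}\,\Gamma_{s_{i+1}}\cdots\Gamma_{s_j}\,\zeta_A(s_{i+1},\dots,s_j).
\end{equation}
Specialization cannot increase the transcendence degree. So Theorem \ref{thm:Mis} shows that $\mathbf k(\boldsymbol\Omega,\Psi)$ has transcendence degree at least $1+r(r+1)/2$ over $\mathbf k$.

Let $\mathcal U$ be the group of lower unitriangular matrices of size $r+1$. An element of the Galois group of $(\theta-X^q)\oplus\Phi_\fs(X)$ multiplies $\boldsymbol\Omega$ by a constant $c$. It multiplies $\Psi$ on the right by a lower triangular matrix with diagonal $(c^{w-w_j})_j$. So this Galois group lies in a connected solvable group $\mathcal T=\mathbb G_m\ltimes\mathcal U$ of dimension $1+r(r+1)/2$. By (G4) it equals $\mathcal T$.

Since the $w_j$ are distinct, the derived group of $\mathcal T$ is $\mathcal U$. The derived group $\mathcal U'$ of $\mathcal U$ consists of the matrices in $\mathcal U$ whose first subdiagonal is zero.

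\medskip
\noindent{\bf Step 2.} We prove a functional version of the theorem. Let $\mathcal E_0$ consist of $\boldsymbol\Omega$, the entries of $U$, and the $\Psi_{j,i}$ with $j-i\le1$. We claim that the $\Psi_{j,i}$ with $j-i\geq2$ are algebraically independent over $\mathbf k(\mathcal E_0)$.

Let $\cG$ be the Galois group of $\mathcal S\oplus(\theta-X^q)\oplus\Phi_\fs(X)$, with Picard--Vessiot ring chosen as in (G1). By (G2), $\cG^\circ$ maps onto $\cG_1^\circ$ and onto $\mathcal T$. Let $\mathcal H\subset\mathcal T$ be the image of the kernel of the first map. Then $\mathcal T/\mathcal H$ is a solvable quotient of $\cG_1^\circ$. By Proposition \ref{prop:metab} we get $\mathcal H\supset\mathcal U'$. So for every $h\in\mathcal U'$ there is an element of $\cG$ which fixes $U$ and $\boldsymbol\Omega$ and sends $\Psi$ to $\Psi h$. This element fixes all of $\mathcal E_0$.

Suppose that a polynomial over $\mathbf k[\mathcal E_0]$ vanishes at $(\Psi_{j,i})_{j-i\geq2}$. Then for all $h\in\mathcal U'$ it vanishes at the point with coordinates
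\[ (\Psi h)_{j,i}=\Psi_{j,i}+\sum_{k=i+2}^j\Psi_{j,k}h_{k,i},\qquad j-i\geq2. \]
The $h_{k,i}$ are arbitrary elements of $\Kb$. The displayed affine map is invertible over $\mathcal F$, because $\Psi_{j,j}\neq0$. These points are therefore Zariski dense, and the polynomial is zero. This proves the claim.

\medskip
\noindent{\bf Step 3.} We specialize at $y=\alpha^{q^m}$ with $m$ large. Let $E_0$ be the field generated over $\Kb$ by the values of $\mathcal E_0$. Let $E_1$ be generated over $E_0$ by the values of the remaining entries of $\Psi$. Theorem \ref{thm:Fer} applies at this point to the column formed by $U$, $\boldsymbol\Omega$ and the columns of $\Psi$. With Step 2 it gives
\[ \trdeg_{\Kb}E_1=\trdeg_{\mathbf k}\mathbf k(\mathcal E_0)+\frac{r(r-1)}2\geq\trdeg_{\Kb}E_0+\frac{r(r-1)}2. \]

By Proposition \ref{prop:metab}, $E_0$ contains $\Sigma$. By the functional equations, $\boldsymbol\Omega(\alpha^{q^m})\in\Kb^\times/\tpi$, and $\Psi(\alpha^{q^m})$ is the product of an invertible lower triangular matrix over $\Kb$ and the matrix \eqref{eq:values}. So $E_0$ contains $\tpi$ and the $\zeta_A(s_i)$, and $E_1$ is generated over $E_0$ by the $r(r-1)/2$ values $\zeta_A(s_i,\dots,s_j)$ with $i<j$. These values are therefore algebraically independent over $E_0$, and hence over $\Kb(\Sigma)$. \qed

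\section{Relations with earlier work}

\subsection{Class formulas} ${}$\par

For a single $t$-motive, Proposition \ref{prop:det} is a coarse form of the class formulas of \cite{Tae12,Fan15,ANDTR22,CGL26}. Those results also describe the relevant lattices of units and class modules, and we claim no novelty for the principle that $L$-values are regulators. We proved Proposition \ref{prop:det} directly because we need it in families and with coefficients in $\Kb$. The main new statements are the implication from (a) to (b) in Theorem \ref{thm:main}, and Theorems \ref{thm:MZV} and \ref{thm:indep}.

\subsection{Trivial zeros and multiple $L$-functions} ${}$\par

The use of a family through a trivial zero goes back to Greenberg and Stevens \cite{GS93}. First-order deformations of a reducible object are central to the work of Dasgupta, Darmon and Pollack \cite{DDP11} on the Gross--Stark conjecture. In Theorem \ref{thm:MZV} the normalized MZV plays the role of their $\mathcal L$-invariant. Our functions are not analogues of the multiple $L$-functions of \cite{Bro19}, which are iterated Mellin transforms. They are Euler products, and the mixed structure enters through the direction of the deformation.

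\subsection{Further remarks} ${}$\par

1) The deformation in Theorem \ref{thm:main}(b) depends on the period and on auxiliary choices. We do not claim that it is canonical.

2) The hypothesis of Theorem \ref{thm:indep} is used only through Theorem \ref{thm:Mis}. The conclusion therefore holds for every $\fs$ such that $\tpi$ and the $\zeta_A(s_i,\dots,s_j)$ with $i\le j$ are algebraically independent over $\Kb$. For $q=2$ there is no such $\fs$, so Theorem \ref{thm:indep} says nothing in that case. Theorems \ref{thm:main} and \ref{thm:MZV} hold for all $q$.

\end{document}
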